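\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tam}{Tam}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{$(P,\phi)$-Tamari lattices from two total orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segovia proved that the $(P,\phi)$-Tamari lattices are join-semidistributive,
join-congruence uniform, join-extremal and left modular. We give a short proof
that starts from the definitions. It rests on one lemma about the first element,
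in each of two total orders, at which two nested torclosed sets differ. We also
recover the $EL$-labelling, the criterion for semidistributivity, and the
application to the higher torsion classes of the higher Auslander and Nakayama
algebras of type $\mathbb{A}$.
\end{abstract}

\section{Introduction}

Among the many descriptions of the Tamari lattice, one presents it as the lattice
of torsion classes of a linearly oriented quiver of type $\mathbb{A}$. Torsion
classes have a higher analogue, the $d$-torsion classes of J\o rgensen \cite{Jor}.
These were classified in \cite{AHJKPT} for the higher Auslander and Nakayama
algebras of type $\mathbb{A}$. To study the resulting lattices, Segovia
\cite{Seg25} attached a lattice $\Tam(P,\phi)$ to a poset $P$ and a chain $\phi$
in $P$. His main result is that $\Tam(P,\phi)$ is join-semidistributive,
join-congruence uniform, join-extremal and left modular. The full version of that
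work is \cite{Seg26}.

The route taken in \cite{Seg25} is different for each property.
Join-semidistributivity comes from a description of the cover relations. For left
modularity, two edge-labellings are computed and compared, and a general
criterion, proved in \cite{SegExt}, is applied. The $EL$-labelling then comes from
a theorem of Liu \cite{Liu}. For join-congruence uniformity, the join dependency
relation is determined, and Day's characterization by the absence of cycles
\cite{Day,FJN} is applied. The same general tools are set up in
\cite[Section~2.1]{Seg26}.

Our proof uses none of these results, and needs no formula for the join. The
elements of $\Tam(P,\phi)$ are certain subsets of a poset, called torclosed. We
list the elements of this poset in two ways. Let $F\subsetneq G$ be torclosed, and
let $e$ be the first element of $G\setminus F$. For the first list, removing from
$G$ everything weakly below $e$ leaves a torclosed set. For the second, adding to
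$F$ everything listed before $e$ gives a torclosed set. These two facts
(Lemma~\ref{lem:key}) give join-semidistributivity and left modularity in a few
lines each, and the first list is also the order in which to perform the doublings.

Several ingredients are borrowed. The second list, the left modular chain and the
edge-labelling are Segovia's \cite[Section~4.2]{Seg25}. The first list reflects
the classical link between acyclic systems of implications and doublings
\cite{Day,FJN,AN}. Explicit sequences of doublings for other relatives of the
Tamari lattice appear in \cite{CG}. Our check of the $EL$ property follows the
usual pattern for left modular lattices \cite{Liu,MT}. The contribution of this
note is Lemma~\ref{lem:key} and the direct arguments built on the two lists. The
results of \cite{Seg25} on general lattices and on enumeration are neither used
nor reproved.

Section~\ref{sec:background} fixes the vocabulary. In Section~\ref{sec:tamari} we
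state and prove the main result, Theorem~\ref{thm:main}, and determine when
$\Tam(P,\phi)$ is semidistributive. Section~\ref{sec:examples} treats higher
torsion classes. We rely on only two outside results: the standard topological
consequences of an $EL$-labelling \cite{BW}, and, in Section~\ref{sec:examples},
the classification of \cite{AHJKPT}.

\section{Background on posets and lattices}\label{sec:background}

All posets are finite, and covers are written $x\lessdot y$. The \emph{length}
$\ell(L)$ of a lattice $L$ is the largest number of steps in a chain. Each step of
a chain increases the set of join-irreducibles lying below the current element, so
$\ell(L)$ is at most the number of join-irreducibles. If equality holds, $L$ is
\emph{join-extremal}.

\begin{defi}
A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ always implies
$x\vee(y\wedge z)=x\vee y$. It is \emph{semidistributive} if its dual is
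join-semidistributive as well. An element $x$ is \emph{left modular} if
$y\vee(x\wedge z)=(y\vee x)\wedge z$ whenever $y\leq z$. A lattice is \emph{left
modular} if some maximal chain consists of left modular elements.
\end{defi}

Let $A$ be an order ideal and $B$ an order filter of a lattice $L$, with
$A\cup B=L$, and put $C=A\cap B$. Consider the subposet
\begin{equation}\label{eq:doubling}
(A\times\{0\})\cup(B\times\{1\})\quad\text{of}\quad L\times\{0<1\}.
\end{equation}
It has two elements over each element of $C$, and one over every other element of
$L$. The conditions $x\leq y$, $x\in B$, $y\in A$ force $x,y\in C$, so the second
coordinate affects only comparisons between elements over $C$. Up to isomorphism,
\eqref{eq:doubling} therefore depends only on the convex set $C$. It is Day's
\emph{doubling} $L[C]$. (The model used in \cite{Seg25} takes for $A$ the ideal
generated by $C$, and $B=(L\setminus A)\cup C$.)

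\begin{defi}
A \emph{lower pseudo-interval} is a convex subset with a minimum. A lattice is
\emph{join-congruence uniform} if it can be built from the one-element lattice by
repeatedly doubling lower pseudo-intervals.
\end{defi}

Label the covers of $L$ by elements of a totally ordered set, and read chains from
the bottom up. The labelling is an \emph{$EL$-labelling} if each interval has
exactly one maximal chain with strictly increasing labels, and this chain is
lexicographically first. In that case the order complex of a nonempty open
interval $]x,y[$ is homotopy equivalent to a wedge of spheres, one for each weakly
decreasing maximal chain of $[x,y]$. Moreover the M\"obius function $\mu(x,y)$ is
the sum of $(-1)^{\text{length}}$ over these chains \cite[Section~5]{BW}.

\section{The $(P,\phi)$-Tamari lattices}\label{sec:tamari}

Fix a poset $P$ and a chain $\phi(0)<\dots<\phi(n-1)$ in $P$. The assumption
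$\phi(0)=\hat0$ of \cite{Seg25} will be needed only in Section~\ref{sec:SD}.

\subsection{Definition and main theorem}

For $0\leq k<n$, the \emph{$k$-th component} is
$\CC_k=\{(x,k)\mid x\leq\phi(k)\}$, ordered by the first coordinate. Let $\CC$ be
the disjoint union of these posets, so that elements of different components are
incomparable.

\begin{defi}[\cite{Seg25}]\label{def:tam}
An order filter $F$ of $\CC$ is \emph{torclosed} if $(x,j)\in F$ whenever $i<j$,
$(x,i)\in F$ and $(\phi(i+1),j)\in F$. The lattice $\Tam(P,\phi)$ consists of the
torclosed sets, ordered by inclusion.
\end{defi}

It helps to include in the condition what it implies for the elements above
$(x,j)$. A \emph{rule} is a triple $(a,b;c)$ of elements of $\CC$ of the form
\[
a=(x,i),\quad b=(\phi(i+1),j),\quad c=(y,j),\qquad
\text{with } i<j,\quad x\leq y,\quad \phi(i+1)\not\leq y .
\]
Its \emph{premises} are $a$ and $b$. A set \emph{obeys} the rule if it contains
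$c$ or misses a premise. Definition~\ref{def:tam} asks that $F$ obey the rules
with $y=x$, and an order filter that obeys these obeys all rules. From the form of
a rule we see that
\begin{equation}\label{eq:up}
\text{if $(a,b;c)$ is a rule and $c\leq c'$, then $b\leq c'$ or $(a,b;c')$ is a rule.}
\end{equation}

For any subposet $S\subseteq\CC$, a \emph{rule of $S$} is a rule whose three
entries lie in $S$. Let $\TT(S)$ be the set of order filters of $S$ that obey all
rules of $S$. It contains $S$ and is closed under intersection, so it is a lattice
under inclusion, and
\[
\TT(\CC)=\Tam(P,\phi).
\]
Allowing every $S$ makes an induction possible, and will also cover the Nakayama
algebras.

\begin{thm}\label{thm:main}
Let $S\subseteq\CC$. The lattice $\TT(S)$, and in particular $\Tam(P,\phi)$, has
the following properties.
\begin{enumerate}
\item[(a)] It is join-semidistributive.
\item[(b)] It is join-congruence uniform.
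\item[(c)] It is left modular and join-extremal, of length $|S|$.
\item[(d)] For each cover $F\lessdot G$, the set $G\setminus F$ has a maximum
$\omega(F\lessdot G)$. With labels compared in the order $\prec$ defined below,
$\omega$ is an $EL$-labelling, and each interval has at most one decreasing
maximal chain. Hence $\mu$ takes values in $\{-1,0,1\}$, and each nonempty open
interval is contractible or homotopy equivalent to a sphere.
\end{enumerate}
\end{thm}

For $S=\CC$ these are Segovia's results
\cite[Propositions~4.6 and~4.7, Theorems~4.14 and~4.17]{Seg25}.

\subsection{Two total orders}

Fix a list of the elements of $P$ in which larger elements come before smaller
ones. We sort the elements $(x,k)$ of $\CC$ in two ways, breaking any remaining
ties with this list:
\begin{itemize}
\item the order $\lhd$ sorts by increasing $k$, then by decreasing
$|\{m\mid\phi(m)\leq x\}|$;
\item the order $\prec$ sorts by decreasing $k$, then by increasing
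$|\{m\mid x\leq\phi(m)\}|$.
\end{itemize}

\begin{ex}
Let $P=\{\hat0,p,q,\hat1\}$ with $p$ and $q$ incomparable, and let
$\phi=(\hat0,p,\hat1)$. Writing $x_k$ for $(x,k)$, we get
\[
\hat0_0\lhd p_1\lhd\hat0_1\lhd\hat1_2\lhd p_2\lhd q_2\lhd\hat0_2
\qquad\text{and}\qquad
\hat1_2\prec q_2\prec p_2\prec\hat0_2\prec p_1\prec\hat0_1\prec\hat0_0 .
\]
\end{ex}

\begin{lem}\label{lem:orders}
If $u<v$ in $\CC$, then $v$ comes before $u$ in both orders. Moreover, for every
rule $(a,b;c)$:
\begin{enumerate}
\item[(i)] $a\lhd c$ and $b\lhd c$;
\item[(ii)] $c\prec a$, and $b\prec e\preceq c$ implies $e<b$.
\end{enumerate}
\end{lem}

\begin{proof}
As $x$ goes up in $P$, the set $\{m\mid\phi(m)\leq x\}$ can only grow and
$\{m\mid x\leq\phi(m)\}$ can only shrink. This gives the first claim. Now write
$b=(\phi(i+1),j)$ and $c=(y,j)$. The element $a$ lies in a component of smaller
index, so $a\lhd c$ and $c\prec a$. Since $\phi(i+1)\not\leq y$, fewer elements of
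$\phi$ lie below $y$ than below $\phi(i+1)$, so $b\lhd c$. Finally, if
$b\prec e\preceq c$, then $e=(z,j)$, and at least as many elements of $\phi$ lie
above $z$ as above $\phi(i+1)$. Thus $z\leq\phi(i+1)$.
\end{proof}

From now on we use nothing about the two orders except Lemma~\ref{lem:orders}.
Every linear extension allowed in \cite[Proposition~4.13]{Seg25}, read from the
top, has the properties stated there for $\prec$. So our proof of (d) applies to
all the labellings of \cite[Theorem~4.14]{Seg25}.

Fix $S\subseteq\CC$. For $e\in S$ put
\[
\down e=\{z\in S\mid z\leq e\},\qquad \up e=\{z\in S\mid z\geq e\},\qquad
X_e=\{z\in S\mid z\prec e\}.
\]
The premises of a rule lie in different components. Hence any order filter of $S$
contained in a single component, such as $\up e$, belongs to $\TT(S)$.

\begin{lem}\label{lem:key}
Let $F\subsetneq G$ be elements of $\TT(S)$.
\begin{enumerate}
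\item[(1)] If $e$ is the $\lhd$-first element of $G\setminus F$, then
$G\setminus\down e$ belongs to $\TT(S)$ and contains $F$.
\item[(2)] If $e$ is the $\prec$-first element of $G\setminus F$, then $F\cup X_e$
belongs to $\TT(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sets are order filters of $S$, and $F$ misses $\down e$ because it misses
$e$. Let $(a,b;c)$ be a rule of $S$.

(1) Suppose that $a,b\in G\setminus\down e$, so that $c\in G$. If $c\leq e$, then
$(a,b;e)$ is a rule by \eqref{eq:up}, so $a,b\lhd e$. The choice of $e$ gives
$a,b\in F$, and then $e\in F$, which is false. Thus $c\in G\setminus\down e$.

(2) Suppose that $a,b\in F\cup X_e$ and $c\notin X_e$. Then $e\preceq c\prec a$,
so $a\in F$. If $b\notin F$, then $b\prec e\preceq c$, so $e<b$. This puts $b$ in
$G\setminus F$, against the choice of $e$. Thus $b\in F$, and so $c\in F$.
\end{proof}

\subsection{Join-semidistributivity, doublings and left modularity}

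\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $J=F\vee G=F\vee H$, and suppose that $J'=F\vee(G\cap H)$ is smaller than $J$.
Let $e$ be the $\lhd$-first element of $J\setminus J'$. By Lemma~\ref{lem:key}(1),
$J\setminus\down e$ belongs to $\TT(S)$ and contains $F$. It cannot also contain
$G$, since $F\vee G=J$. So $G$ meets $\down e$, that is, $e\in G$. Likewise
$e\in H$, and so $e\in J'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We induct on $|S|$, the lattice $\TT(\emptyset)$ having one element. Let $e$ be
the $\lhd$-last element of $S$, and put $L=\TT(S\setminus\{e\})$ and
$U=\up e\setminus\{e\}$. By Lemma~\ref{lem:orders}, $e$ is minimal in $S$ and is
not a premise of any rule of $S$. Hence $\TT(S)$ consists of the sets $F\in A$ and
the sets $F\cup\{e\}$ with $F\in B$, where
\[
A=\{F\in L\mid \text{there is no rule $(a,b;e)$ with $a,b\in F$}\},\qquad
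B=\{F\in L\mid U\subseteq F\}.
\]
Here $A$ is an order ideal of $L$ and $B$ is an order filter. If $F\in L$ contains
the premises of a rule $(a,b;e)$, then \eqref{eq:up} shows that it contains $U$.
So $A\cup B=L$, and $\TT(S)$ is the doubling \eqref{eq:doubling} of $A\cap B$.
Since $U$ lies in a single component, it belongs to $A$, and it is the minimum of
$A\cap B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
An initial segment $X$ of $(S,\prec)$ is an order filter. It obeys each rule
$(a,b;c)$ of $S$ because $c\prec a$. The initial segments thus form a maximal
chain of $\TT(S)$, of length $|S|$. Every element of $\TT(S)$ is a join of sets
$\up e$, so there are at most $|S|$ join-irreducibles. Hence $\TT(S)$ is
join-extremal of length $|S|$.

To see that $X$ is left modular, let $F\subseteq G$ in $\TT(S)$, and put
\[
F'=F\vee(X\cap G)\ \subseteq\ G'=(F\vee X)\cap G .
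\]
Suppose that $F'\neq G'$, and let $e$ be the $\prec$-first element of
$G'\setminus F'$. Since $X\cap G\subseteq F'$, we have $e\notin X$, so
$X\subseteq X_e$. By Lemma~\ref{lem:key}(2), $F'\cup X_e$ belongs to $\TT(S)$. It
contains $F$ and $X$ but not $e$, which contradicts $e\in F\vee X$.
\end{proof}

\subsection{The edge-labelling}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
If $F\lessdot G$, Lemma~\ref{lem:key}(1) gives $e\in G\setminus F$ with
$F=G\setminus\down e$. So $e$ is the maximum of $G\setminus F$, and hence also its
$\prec$-first element. Given its label $e$, either end of the cover determines the
other, since $F=G\setminus\down e$ and $G=F\vee\up e$.

Now take any $F\subsetneq G$ in $\TT(S)$, and let $e$ be the $\prec$-first element
of $G\setminus F$. We induct on $|G\setminus F|$. The labels of a maximal chain of
$[F,G]$ are distinct elements of $G\setminus F$, and the step that adds $e$ has
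label $e$. So $e$ is the smallest label of every such chain.

A decreasing maximal chain must therefore end with the step
$G\setminus\down e\lessdot G$. By induction there is at most one.

An increasing maximal chain must begin with the step from $F$ to $H=F\vee\up e$.
We check that this step is a cover. Choose $F\lessdot H'\subseteq H$, with label
$e'$. If $e\prec e'$, then by Lemma~\ref{lem:key}(2) the set $F\cup X_{e'}$
belongs to $\TT(S)$. It contains $F$ and $\up e$ but not $e'$, which contradicts
$e'\in H$. So $e'=e$ and $H'=H$. All labels in $[H,G]$ come after $e$, and so do
the labels of the other covers of $F$ in $[F,G]$. By induction, $F\lessdot H$
followed by the increasing maximal chain of $[H,G]$ is the only increasing maximal
chain of $[F,G]$, and it is lexicographically first.

The last assertion follows from the facts recalled in
Section~\ref{sec:background}.
\end{proof}

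\subsection{Semidistributivity}\label{sec:SD}

The following criterion is obtained in \cite[Proposition~4.6]{Seg25} from a
classification of the meet-irreducibles. It too has a direct proof.

\begin{prop}
Assume that $\phi(0)$ is the minimum $\hat0$ of $P$. Then $\Tam(P,\phi)$ is
semidistributive if and only if each $y\leq\phi(n-1)$ is comparable to each
element of $\phi$.
\end{prop}

\begin{proof}
Suppose that $e=(y,k)\in\CC$ and that $y$ is incomparable to $\phi(m)$, so that
$0<m<k$. Put $U=\up e\setminus\{e\}$. The sets $G=U\cup\CC_{m-1}$ and
$H=U\cup\up(\phi(m),k)$ are torclosed, the first because $(\phi(m),k)\notin U$.
Both intersect $\up e$ in $U$. But $G\vee H$ contains $(\hat0,k)$, hence all of
$\up e$. So the lattice is not semidistributive.

Conversely, assume the comparability condition. Suppose that
$F\cap G=F\cap H\subsetneq F\cap(G\vee H)$, and let $e=(y,k)$ be maximal in the
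difference. Then $G$ and $H$ contain $\up e\setminus\{e\}$ but not $e$. Consider
the order ideal
\[
N=\down e\ \cup\ \{(x,i)\in\CC\mid i<k,\ x\leq y<\phi(i+1)\}.
\]
The sets $G$ and $H$ miss $N$. Indeed, they miss $\down e$, and an element $(x,i)$
of the second set would combine with $(\phi(i+1),k)>e$ to give $(x,k)\leq e$. Also
$\CC\setminus N$ is torclosed. For if $(x,i)\in\CC$, $i<j$, $(x,j)\in N$ and
$(\phi(i+1),j)\notin N$, then $\phi(i+1)\not\leq y$, so $y<\phi(i+1)$ and
$(x,i)\in N$. Thus $G\vee H$ misses $N$, which contradicts $e\in G\vee H$.
Together with Theorem~\ref{thm:main}(a), this proves semidistributivity.
\end{proof}

\section{Main examples}\label{sec:examples}

Let $P=os_n^d$ be the set of weakly increasing $d$-tuples with entries in
$\{0,\dots,n-1\}$, ordered entrywise, and let $\phi(k)=(k,\dots,k)$. The meet in
$P$ is the entrywise minimum. We identify $(u,k)\in\CC$ with
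$(u_1,\dots,u_d,k)\in os_n^{d+1}$.

A higher Nakayama algebra of type $\mathbb{A}$ is specified by a Kupisch series
$\underline l=(l_0,\dots,l_{n-1})$, where $l_0=1$ and $2\leq l_k\leq l_{k-1}+1$
for $k\geq1$. The numbers $K_k=k-l_k+1$ increase weakly and satisfy
$0\leq K_k\leq k$. In this section $S$ denotes the order filter
\[
S=os_{\underline l}^{d+1}=\{(u,k)\in\CC\mid u\geq\phi(K_k)\}.
\]
The series $(1,2,\dots,n)$ gives the higher Auslander algebra, for which $S=\CC$.
Write $L_{\underline l}^d$ for the lattice of $d$-torsion classes, and $L_n^d$ in
the Auslander case.

\begin{thm}[{\cite[Theorems~5.13 and~6.1]{AHJKPT}}]\label{thm:AH}
The lattice $L_{\underline l}^d$ is identified with the set, ordered by inclusion,
of order filters $T$ of the subposet $S\subseteq\CC$ that satisfy the following
condition. If $p,q\in T$ and
\begin{equation}\label{eq:interlace}
p_1\leq q_1-1\leq p_2\leq q_2-1\leq\dots\leq p_{d+1}\leq q_{d+1}-1,
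\end{equation}
then $T$ contains each $r\in S$ such that $r_s\in\{p_s,q_s\}$ for all $s$.
\end{thm}

One observation will be used twice. Let $(a,b;c)$ be a rule with $a=(x,i)$ and
$c=(y,j)\in S$. Since $\phi(K_j)\leq y$ and $\phi(i+1)\not\leq y$, we have
$K_i\leq K_j\leq i$. Put $u=y\wedge\phi(i)$, which lies above $x$ and above
$\phi(K_j)$. Then
\begin{equation}\label{eq:meet}
((u,i),b;c)\text{ is a rule of }S,\qquad a\leq(u,i),\qquad (u,j)\in S .
\end{equation}

\subsection{Higher torsion classes and rules}

For the Auslander algebras, the next result is
\cite[Lemma~5.4 and Theorem~5.5]{Seg25}.

\begin{thm}
We have $L_{\underline l}^d=\TT(S)$, and in particular $L_n^d=\Tam(os_n^d,\phi)$.
These lattices therefore have all the properties in Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
Let $T\in\TT(S)$, and let $p=(u,i)$ and $q=(v,j)$ be elements of $T$ satisfying
\eqref{eq:interlace}. Then $i<j$ and $u\leq v\leq\phi(i+1)$, so
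$b=(\phi(i+1),j)\in T$. An element $r$ as in Theorem~\ref{thm:AH} has the form
$(w,i)$ or $(w,j)$ with $w\geq u$. So $r\geq p$, or $r\geq b$, or $(p,b;r)$ is a
rule of $S$. In each case $r\in T$.

Conversely, let $T\in L_{\underline l}^d$ contain the premises of a rule of $S$,
say $(x,i)$ and $b=(\phi(i+1),j)$. By \eqref{eq:meet}, it suffices to show that
$(u,j)\in T$ whenever $(u,i)\in T$ and $(u,j)\in S$. Let $u$ be a maximal
counterexample, and put
\[
u'=(u_2,\dots,u_d,i)\geq u,\qquad v=u'+(1,\dots,1)\leq\phi(i+1).
\]
If $u'=u$, then $u=\phi(i)$ and $(v,j)=b\in T$. Otherwise $(u',j)\in T$ by
maximality, and again $(v,j)\in T$. Now $p=(u,i)$ and $q=(v,j)$ satisfy
\eqref{eq:interlace}, so $(u,j)\in T$, a contradiction.
\end{proof}

\subsection{The higher Nakayama lattices as quotients}

\begin{thm}[{\cite[Theorem~5.12]{Seg25}}]\label{thm:quotient}
The map $F\mapsto F\cap S$ is a surjective lattice homomorphism from $L_n^d$ to
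$L_{\underline l}^d$.
\end{thm}

\begin{proof}
The map sends $\TT(\CC)$ to $\TT(S)$ and preserves intersections. For
$J\in\TT(S)$, let $J^+$ be the set of $z\in\CC$ such that every element of $S$
weakly above $z$ lies in $J$. This is the largest order filter of $\CC$ whose
intersection with $S$ is contained in $J$, and $J^+\cap S=J$.

We claim that $J^+$ is torclosed. Let $(a,b;c)$ be a rule with $a,b\in J^+$, and
let $c\leq c'\in S$. If $b\leq c'$, then $c'\in J$. Otherwise $(a,b;c')$ is a
rule, and \eqref{eq:meet} gives a rule $(a',b;c')$ of $S$ with $a\leq a'$. Its
premises lie in $J^+\cap S=J$, so again $c'\in J$. Thus $c\in J^+$.

The claim gives surjectivity. For $F,G\in\TT(\CC)$, take
$J=(F\cap S)\vee(G\cap S)$ in $\TT(S)$. Then $F,G\subseteq J^+$, so
$(F\vee G)\cap S\subseteq J$. The reverse inclusion holds because the map
preserves order.
\end{proof}

\begin{remark}
The proof works for any meet-semilattice $P$, any chain $\phi$, and any weakly
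increasing sequence with $0\leq K_k\leq k$. In \cite[Proposition~4.19]{Seg25},
having the same intersection with $S$ is stated to be a congruence for arbitrary
$P$, but some hypothesis on $P$ is needed. Let $P$ have four levels $\{\hat0\}$,
$\{p,q\}$, $\{r,y\}$, $\{\hat1\}$, each element lying below all those of the next
level. Take $\phi=(\hat0,p,r,\hat1)$ and $K=(0,0,1,1)$. The torclosed sets
$\up(r,2)$ and $\up(q,2)$ agree on $S$. Their joins with $\{(\hat1,3)\}$ do not,
since only the second contains $(y,3)$.
\end{remark}

\end{document}
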